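\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\rk}{\operatorname{rk}}
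\newcommand{\reg}{\mathrm{reg}}

\title{The Symplectic Leaves of the Universal Hyperk\"ahler Implosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
In this paper we determine the symplectic leaves of the universal hyperk\"ahler implosion $X := \overline{T^*(G/N)}$ in every Lie type:

\begin{Theorem}\label{main}
The symplectic leaves $\LL_{M,\OO}$ of $X$ are indexed by the admissible pairs $(M,\OO)$. The leaf $\LL_{M,\OO}$ has codimension $\dim M' + \rk M' - \dim \OO$, and
\[\LL_{M_1,\OO_1} \subseteq \overline{\LL_{M_2,\OO_2}} \iff M_2 \subseteq M_1 \ \text{ and } \ \OO_1 \subseteq \overline{\Ind_{M_2}^{M_1}\OO_2}.\]
The Gelfand--Graev action of the Weyl group permutes the leaves by conjugating their labels.
\end{Theorem}

Here $G$ is a connected reductive group over $\C$ with Borel subgroup $B = TN$, and $X$ is the affinization of $T^*(G/N)$. Levi subgroups always contain $T$ and are \emph{not} taken up to conjugacy. We write $M' := [M,M]$, and $\Ind$ is Lusztig--Spaltenstein induction. A \emph{pair} $(M,\OO)$ consists of a Levi subgroup $M$ and a nilpotent orbit $\OO \subseteq \fm$ whose component in every simple factor of $\fm$ is non-regular. It is \emph{admissible} if $M'$ has no direct factor $\SL_n$, $n\geq 2$, in which $\OO$ is subregular. (The subregular orbit of $\mathfrak{sl}_2$ is zero.) The open leaf corresponds to $(T,0)$.

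The singular locus of $X$ was known to have codimension at least four, by Jia \cite{Jia} for $\SL_n$ and by Gannon \cite{Gannon} in general. Theorem \ref{main} describes it exactly:

\begin{Theorem}\label{singular}
Let $G$ be simply connected and semisimple. The irreducible components of the singular locus of $X$ are in bijection with the Levi subgroups of type $A_2$, $A_3$, $D_4$, $B_2$ or $G_2$. Those of the first three types have codimension $10$, and those of the last two have codimension $6$.
\end{Theorem}

Symplectic duality \cite{BLPW} predicts an order-reversing bijection between the special leaves of dual varieties. For $\SL_n$, Dancer, Hanany and Kirwan \cite{DHK} proposed a dual of $X$ given by a bouquet quiver; see also \cite{GannonWilliams}, and \cite{BDGHKZ} for other classical groups. It is the Hamiltonian reduction of the nilpotent cone by a maximal torus. In general, let $\check G \supseteq \check T$ be the Langlands dual group, $\check\N$ its nilpotent cone, and
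\[Y := (\check\N \cap \check\ft^{\perp})\sslash \check T\]
with its reduced structure. We classify the leaves of $Y$ in Theorem \ref{dualleaves}. They are labeled by certain nilpotent orbits of full rank reductive subgroups of $\check G$. We call a leaf of $X$ or $Y$ \emph{special} if its label is a Levi subgroup together with an orbit that is special in the sense of Lusztig.

\begin{Theorem}\label{duality}
Let $G$ be simply connected and semisimple. Barbasch--Vogan duality induces an order-reversing bijection between the special leaves of $X$ and the special leaves of $Y$. In type $A$ all leaves are special, so the two posets of leaves are opposite to each other.
\end{Theorem}

This concerns only the leaves. We make no claim about the categorical part of symplectic duality.

\subsection{Outline of Proof}
Dancer, Kirwan and Swann \cite{DKS1} constructed $X$ for $\SL_n$ as a hyperk\"ahler quotient of a space of quiver representations, and stratified it in quiver terms. In \cite{DKS2} they gave a refined stratification indexed by Levi subgroups and nilpotent orbits, whose strata are not the leaves. In type $A$ the variety $X$ is also a Coulomb branch \cite{GannonWilliams}, and leaves of Coulomb branches are studied in \cite{Webster, LeavesCoulomb}. A stratification by hyperk\"ahler manifolds was expected for all $G$ \cite{DDKS}. Crooks and Mayrand \cite{CrooksMayrand} recently proved that the symplectic leaves provide one, and observed that for $\SL_4$ the Weyl group does not preserve every leaf. To our knowledge the leaves themselves have not been determined for general $G$.

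We work with the right action of $T$, and assume for this outline that $G$ is simply connected. Gannon \cite[Section 5.3]{Gannon} used the weights of the functions that are nonzero at a point to treat points whose stabilizer has dimension at most one. We extend that argument to all points in Section \ref{strata}. Each stabilizer is $T\cap M'$ for a Levi subgroup $M$, and near such a point $X$ is the product of a smooth variety with the implosion of $M'$. This reduces the problem to $T$-fixed points.

The main step is Section \ref{fixed}. For simple $G$ we identify $X^T$ with the variety of non-regular nilpotent elements, and compute the rank of the Poisson tensor along it. Both results come from comparing the degree of a covariant with its possible weights under an $\mathfrak{sl}_2$-triple. The resulting inequality resembles the distinction between good and ugly theories in \cite{GaiottoWitten}. It fails only for the subregular orbit in type $A$, where $X$ turns out to be smooth.

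Section \ref{dual} treats $Y$ by a dimension count over Levi subalgebras, in the manner of Crawley-Boevey's work on quivers \cite{CB}. Section \ref{proofs} combines these results.

\section{Recollections on the Implosion and on Nilpotent Orbits}\label{recollections}
This section fixes notation and states the known results we use. \emph{In Sections \ref{recollections}--\ref{strata}, $G$ is simply connected and semisimple.} We write $X(H)$ for the implosion of another group $H$. This construction takes products to products.

\subsection{The Ring of Functions}
An invariant form identifies $\g$ with $\g^*$ and $T^*(G/N)$ with $G\times^N\fb$. The moment maps for the left $G$-action and the right $T$-action are $\mu_G[g,b] = \Ad_g b$ and $\mu_T[g,b] = b \bmod \mathfrak n$. The $T$-action grades $R := \C[X] = \bigoplus_\lambda R_\lambda$, and
\[R_0 = \C[\g\times_{\ft/W}\ft].\]
The subring $\C[G/N]$ is the sum, over dominant $\lambda$, of irreducible $G$-modules $A_\lambda \cong V_\lambda^*$ with $A_\lambda\subseteq R_\lambda$. It is generated by the $A_\omega$ with $\omega$ fundamental.

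\begin{Theorem}[\cite{GR, GK}; see {\cite[Theorem 2.1, Lemma 2.2]{Gannon}}]\label{generation}
The Weyl group $W$ acts on $X$ by Poisson automorphisms which commute with $G$ and satisfy $w(xt) = w(x)w(t)$. The map $\mu_G$ is $W$-invariant and $\mu_T$ is $W$-equivariant. For dominant $\lambda$ and $w \in W$ we have $R_{w\lambda} = R_0\cdot w(A_\lambda)$.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 1.1, Section 3.2]{Gannon}}]\label{grading}
The variety $X$ has symplectic singularities. The ring $R$ has a $G\times T$-invariant grading in which linear functions on $\g\times\ft$ have degree $2$, the space $w(A_\lambda)$ has degree $\langle\lambda,2\rho^\vee\rangle$, and the bracket has degree $-2$.
\end{Theorem}

By \cite{Kaledin}, $X$ therefore has finitely many symplectic leaves. They are smooth, irreducible and locally closed, and the open one is the smooth locus. The dimension of the leaf through $x$ is the rank of the Poisson tensor at $x$.

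For a torus acting on an affine variety, we use the following standard facts. Each fiber of the quotient map contains a unique closed orbit. A closed invariant subset has closed image, and it contains a closed orbit if and only if its image contains the image of that orbit. The fixed locus embeds as a closed subvariety of the quotient.

\subsection{Nilpotent Orbits}\label{nilpotent}
Our general reference is \cite{CM}. Orbits are ordered by closure. In a simple Lie algebra, every non-regular nilpotent orbit lies below the subregular orbit, which is the only orbit of codimension two in the nilpotent cone. Induction preserves this codimension. The minimal nonzero orbit has dimension $2h^\vee-2$, where $h^\vee$ is the dual Coxeter number.

Barbasch--Vogan duality $d$ sends nilpotent orbits of $\fm$ to special orbits of $\check\fm$, and vice versa. It reverses order, satisfies $d^2(\OO)\geq\OO$ with equality exactly for special $\OO$, and exchanges the regular and zero orbits. In type $A$ it transposes partitions. For Levi subgroups $L\subseteq M$ and a nilpotent orbit $\check\OO\subseteq\check\fl$,
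\begin{equation}\label{BV}
d(\check M\cdot\check\OO) = \Ind_L^M d(\check\OO).
\end{equation}
See \cite[Appendix]{BV} for these facts.

\section{The Torus Fixed Locus}\label{fixed}
\emph{In this section $G$ is simple.} We prove the following two propositions.

\begin{Proposition}\label{fixedpoints}
The map $\mu_T$ vanishes on $X^T$, and $\mu_G$ maps the reduced variety $X^T$ isomorphically onto the variety of non-regular nilpotent elements of $\g$.
\end{Proposition}

We may therefore regard a non-regular nilpotent orbit $\OO$ as a $G$-orbit in $X$.

\begin{Proposition}\label{rank}
Let $\OO\subseteq X^T$ be a non-regular nilpotent orbit.
\begin{enumerate}
\item Unless $G=\SL_n$ and $\OO$ is subregular, $\OO$ is a symplectic leaf of $X$.
\item If $G = \SL_n$ and $\OO$ is subregular, then $X$ is smooth along $\OO$. The weights of $T$ on the normal spaces to $\OO$ are $\pm\epsilon_1,\dots,\pm\epsilon_n$, where the $\epsilon_i$ are the weights of $\C^n$.
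\end{enumerate}
\end{Proposition}

\subsection{Vanishing of Covariants}
For dominant $\lambda$, put $\lambda^* := -w_0\lambda$ and $A^-_\lambda := w_0(A_{\lambda^*})$. Then $R_{-\lambda} = R_0A_\lambda^-$, and $A_\lambda^-$ has the same degree as $A_\lambda$. For a nilpotent element $e$, let $h\in\ft$ be the dominant conjugate of the neutral element of an $\mathfrak{sl}_2$-triple containing $e$. Define the integer
\[\delta_\lambda(e) := \langle\lambda,2\rho^\vee-h\rangle.\]

\begin{Lemma}\label{vanishing}
If $\delta_\lambda(e)\geq 1$, then $A_\lambda A_\lambda^-\subseteq R_0$ vanishes at $(e,0)\in\g\times_{\ft/W}\ft$. If $\delta_\lambda(e)\geq2$, then so does $\{A_\lambda,A_\lambda^-\}$.
\end{Lemma}

\begin{proof}
The product and the bracket are $G$-equivariant maps $\beta: A_\lambda\otimes A_\lambda^-\to R_0$. By Theorem \ref{grading}, the image consists of homogeneous polynomials on $\g \times \ft$ of degree $k$, where $k = \langle\lambda,2\rho^\vee\rangle$ for the product and $k=\langle\lambda,2\rho^\vee\rangle-1$ for the bracket. After conjugating $e$ we may assume $[h,e]=2e$, and we view $h$ as a cocharacter.

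Let $p$ be the image under $\beta$ of a vector of $h$-weight $m$. For $s\in\C^\times$,
\[s^{-m}p(e,0) = p(\Ad_{h(s)}e,0) = p(s^2e,0) = s^{2k}p(e,0).\]
So $p(e,0)\neq0$ forces $2k=-m$. As $h$ is conjugate to $-h$, all $h$-weights of $A_\lambda$ and $A_\lambda^-$ have absolute value at most $\langle\lambda,h\rangle$. Hence $p(e,0)\neq 0$ forces $k\leq\langle\lambda,h\rangle$, which gives both claims.
\end{proof}

\begin{Lemma}\label{numerics}
Let $e$ be a non-regular nilpotent element and $\omega$ a fundamental weight. Then $\delta_\omega(e)\geq1$. Moreover $\delta_\omega(e)\geq2$, unless $G=\SL_n$ and $e$ is subregular.
\end{Lemma}

\begin{proof}
The labels of a weighted Dynkin diagram are at most $2$, so $\nu:=2\rho^\vee-h$ is dominant. It is nonzero because $e$ is not regular. The inverse Cartan matrix has positive entries, so the integer $\delta_\omega(e)$ is positive.

Let $G=\SL_n$. As $\nu$ is dominant, the function $k\mapsto\langle\omega_k,\nu\rangle$ is concave on $\{1,\dots,n-1\}$, so its minimum is attained at an endpoint. At both endpoints its value is $n-p$, where $p$ is the size of the largest Jordan block of $e$. This is at least $2$ unless $e$ is subregular.

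Now let $G$ not be of type $A$. The number $\langle\omega,h\rangle$ is the largest $m$ with $e^m\neq0$ on $V_\omega$, so it cannot increase under specialization. We may thus assume that $e$ is subregular. In types $B_n$ $(n\geq2)$, $C_n$ $(n\geq2)$ and $D_n$ $(n\geq4)$, its Jordan type is $[2n-1,1,1]$, $[2n-2,2]$ and $[2n-3,3]$ respectively. In standard coordinates this gives
\[\nu=(2,\dots,2),\qquad \nu=(2,\dots,2,0),\qquad \nu=(2,\dots,2,0,0),\]
and each pairs to at least $2$ with every fundamental weight. In the exceptional types, the diagram of $e$ has one label $0$ and all other labels $2$. The zero is at the trivalent node in type $E$. So $\nu/2$ is a fundamental coweight which lies in the coroot lattice, and $\delta_\omega(e)$ is even.
\end{proof}

\subsection{Fixed Points}
For $x\in X$, let $D(x)$ be the set of $\lambda$ such that some element of $R_\lambda$ is nonzero at $x$. This is a monoid, and the stabilizer $T_x$ is the common kernel of its elements. If the orbit of $x$ is closed then $R$ surjects onto $\C[T/T_x]$, so $D(x)$ is a group.

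\begin{proof}[Proof of Proposition \ref{fixedpoints}]
On a leaf, the differential of $\mu_T$ vanishes at every fixed point. Hence $\mu_T(X^T)$ is finite. It is stable under scaling by Theorem \ref{grading}, so $\mu_T(X^T)\subseteq\{0\}$. Thus $X^T$ embeds in $X\sslash T=\g\times_{\ft/W}\ft$ as a closed set of points $(e,0)$ with $e$ nilpotent. It remains to decide which $e$ occur.

Let $e$ be regular. The Grothendieck--Springer map $T^*(G/N)/T\to\g\times_{\ft/W}\ft$ is an isomorphism over the regular elements. Choose $p\in R_0$ which is nonzero at $(e,0)$ and vanishes on the non-regular locus. The subset $\{p\neq0\}$ of $T^*(G/N)$ is a $T$-torsor over an affine variety. It is therefore affine, with ring of functions $R[p^{-1}]$, and so it equals the subset $\{p\neq0\}$ of $X$. Hence there is no fixed point over $(e,0)$.

Let $e$ be non-regular, and let $x$ lie in the closed orbit over $(e,0)$. If $x$ is not fixed, then $D(x)$ contains $\pm\lambda$ for some $\lambda\neq0$. Since $W$ preserves the fiber over $(e,0)$, we may assume that $\lambda$ is dominant. Then $R_\lambda R_{-\lambda}=R_0A_\lambda A_\lambda^-$ does not vanish at $(e,0)$. But $\delta_\lambda(e)\geq1$ by Lemma \ref{numerics}, which contradicts Lemma \ref{vanishing}.
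\end{proof}

\subsection{The Poisson Tensor at a Fixed Point}
\begin{proof}[Proof of Proposition \ref{rank}]
Let $x\in X^T$ correspond to $e\in\OO$. By Proposition \ref{fixedpoints}, $W$ fixes $x$. The Poisson tensor is a $T$-invariant skew form on the cotangent space at $x$, so it pairs only opposite weights. The weight zero part is spanned by the linear functions on $\g \times \ft$. There the form is the Kirillov--Kostant form at $e$, of rank $\dim\OO$. By Theorem \ref{generation}, every other weight has the form $w\omega$ with $\omega$ fundamental. The part of weight $w\omega$ is spanned by $w(A_\omega)$, and the part of weight $-w\omega$ by $w(A^-_\omega)$.

In case (1), Lemmas \ref{vanishing} and \ref{numerics} give $\{wa,wa'\}(x)=\{a,a'\}(x)=0$ for $a\in A_\omega$ and $a'\in A_\omega^-$. So the leaf through $x$ has dimension $\dim\OO$. It contains the $G$-orbit $\OO$, so it lies in $\overline\OO$. The same computation shows that the rank is smaller on $\overline\OO\setminus\OO$. Hence the leaf is $\OO$.

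Consider case (2). For $n=2$ we have $X=T^*\C^2$ and the claim is clear, so let $n\geq3$. Take $\fb$ upper triangular and use the trace form. At $[g,b]\in T^*(G/N)$, let $v$ be the first column of $g$, let $\xi=gbg^{-1}$, and let $b_1,\dots,b_n$ be the diagonal entries of $b$. Then $\xi v=b_1v$. By the Cayley--Hamilton theorem on $\C^n/\C v$,
\begin{equation}\label{eta}
\prod_{j=2}^n(\xi-b_j)=v\otimes\eta
\end{equation}
for a covector $\eta$. As $v$ is nowhere zero, $\eta$ is regular on $T^*(G/N)$. The coordinates of $v$ lie in $R_{\epsilon_1}$ and those of $\eta$ lie in $R_{-\epsilon_1}$.

Fix $\phi\in(\C^n)^*$. The Hamiltonian flow of $\phi(v)\in\C[G/N]$ translates each cotangent fiber by the differential of $\phi(v)$. Up to a global sign, the corresponding derivation $\partial$ therefore satisfies
\[\partial v=0,\qquad \partial\xi=v\otimes\phi-\tfrac1n\phi(v),\qquad \partial b_j=-\tfrac1n\phi(v)\quad(j\geq2).\]
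So $\partial(\xi-b_j)=v\otimes\phi$ for $j\geq2$. Applying $\partial$ to \eqref{eta} and canceling $v$ gives
\[\partial\eta=\sum_{k=2}^n\Big(\prod_{2\leq j<k}(b_1-b_j)\Big)\,\phi\circ\prod_{j>k}(\xi-b_j).\]
This identity extends to $X$. At $x$ the right side is $\phi\circ e^{n-2}$, which is nonzero for some $\phi$ because $e$ has Jordan type $[n-1,1]$.

So the Poisson tensor pairs the weights $\epsilon_1$ and $-\epsilon_1$ nontrivially. By $W$-invariance the same holds for each $\epsilon_i$. The $2n$ weights $\pm\epsilon_i$ are distinct, so the rank at $x$ is at least
\[\dim\OO+2n=n^2+n-2=\dim X.\]
Thus $x$ lies in the open leaf. Equality must hold, which gives the normal weights.
\end{proof}

\section{Stratification by Levi Subgroups and Nilpotent Orbits}\label{strata}
For a Levi subgroup $M$, put $T_M:=T\cap M'$. This torus is generated by the coroots of $M$, and $T_L\subseteq T_M$ if and only if $L\subseteq M$. Let $\fz_M$ be the center of $\fm$, and let $\fz_M^\reg$ be the set of its elements whose centralizer is $M$. The group $M'$ is simply connected. Applying Proposition \ref{fixedpoints} to its simple factors identifies $X(M')^{T_M}$ with the union of those $\OO$ for which $(M,\OO)$ is a pair.

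\subsection{Product Charts}
Let $M$ be the Levi subgroup of a standard parabolic $P=MU_P$, and let $J$ index the simple roots outside $M$. Put $T^M:=\prod_{j\in J}\alpha_j^\vee(\C^\times)$, so that $T=T^M\times T_M$. Let $f_j\in A_{\omega_j}$ be the principal generalized minor, and put $f_M:=\prod_{j\in J}f_j$. The nonvanishing locus of $f_M$ in $G$ is the open cell $U_P^-P$. Hence
\[U_P^-\times T^M\times M'/(N\cap M)\longrightarrow\{f_M\neq0\}\subseteq G/N,\qquad(u,t,m)\mapsto umtN\]
is an isomorphism. Now pass to cotangent bundles and take global functions, which commutes with inverting $f_M$. We obtain a Poisson isomorphism
\begin{equation}\label{chart}
X\supseteq\{f_M\neq0\}\cong E_M\times X(M'),\qquad E_M:=T^*(U_P^-\times T^M).
\end{equation}
We call this open set the \emph{chart} of $M$. The torus $T^M$ acts only on $E_M$, where it acts freely, and $T_M$ acts only on $X(M')$. So a point $x=(y,x')$ of the chart has the same stabilizer as $x'$.

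Write $y=(u,n,t,\zeta)\in U_P^-\times\fu_P\times T^M\times\operatorname{Lie}(T^M)^*$, using the left trivialization and $(\fu_P^-)^* = \fu_P$. Then
\begin{equation}\label{moment}
\mu_T(x)=z+\mu_{T_M}(x'),\qquad\mu_G(x)=\Ad_u\big(z+\mu_{M'}(x')+n\big),
\end{equation}
where $z\in\fz_M$ is the unique element for which $z+\mu_{T_M}(x')$ restricts to $\zeta$. Indeed, at a point $[umt,b]$ of $T^*(G/N)$, the terms in parentheses are the components of $\Ad_{mt}b$ in $\fz_M\oplus\fm'\oplus\fu_P$. The formulas extend to the chart by density. For fixed $x'$, the element $z$ takes every value in $\fz_M$.

\begin{Proposition}\label{stabilizers}
For every $x\in X$ there is a Levi subgroup $M$ with $T_x=T_M$, and $\mu_T(x)\in\fz_M$. After applying an element of $G\times W$ to $x$, the group $M$ is standard and $x\in E_M\times X(M')^{T_M}$.
\end{Proposition}

\begin{proof}
Since $D(x)$ is a monoid, it contains a weight $\lambda$ which is killed only by those coroots that kill all of $D(x)$. These are the coroots of a Levi subgroup $M$, and $T_M\subseteq T_x$. Applying an element of $W$, we may assume that $\lambda$ is dominant. Then $M$ is standard and $\lambda=\sum_{j\in J}n_j\omega_j$ with all $n_j>0$.

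As $R_\lambda=R_0A_\lambda$, some element of $A_\lambda$ is nonzero at $x$. The $G$-translates of $\prod_jf_j^{n_j}$ span $A_\lambda$, so some $G$-translate of $x$ lies in the chart of $M$. All stabilizers there are contained in $T_M$, so $T_x=T_M$. Finally $\mu_T(x)\in\fz_M$ by \eqref{moment} and Proposition \ref{fixedpoints}.
\end{proof}

\subsection{The Strata}
For a pair $(M,\OO)$, define
\[X^\circ_{M,\OO}:=\{x : T_x=T_M,\ \mu_T(x)\in\fz_M^\reg,\ \mu_G(x)\in G\cdot(\mu_T(x)+\OO)\}.\]
Let $C_{M,\OO}$ be its closure, and set
\[X_{M,\OO}:=\{x\in C_{M,\OO}:T_x=T_M\}\setminus\bigcup_{\OO_1<\OO}C_{M,\OO_1}.\]
These sets are stable under $G\times T$, and $W$ permutes them by conjugating labels. They are compatible with products of groups. For $M=G$, the set $X_{G,\OO}$ is the orbit $\OO\subseteq X^T$.

\begin{Proposition}\label{stratification}
The sets $X_{M,\OO}$ partition $X$. Each is smooth, irreducible and locally closed, has closure $C_{M,\OO}$ and codimension $\dim M'+\rk M'-\dim\OO$, and lies in a single leaf. For two pairs, $X_{M_1,\OO_1}\subseteq C_{M_2,\OO_2}$ if and only if $M_2\subseteq M_1$ and $\OO_1\leq\Ind_{M_2}^{M_1}\OO_2$.
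\end{Proposition}

We first compare the strata of $X$ with those of $X(M')$.

\begin{Lemma}\label{compatibility}
Let $M$ be standard and let $(L,\OO)$ be a pair with $L\subseteq M$. The intersections of $C_{L,\OO}$ and $X_{L,\OO}$ with the chart of $M$ are $E_M\times C'$ and $E_M\times X'$. Here $C'$ and $X'$ are the corresponding subsets of $X(M')$ for the pair $(L\cap M',\OO)$.
\end{Lemma}

\begin{proof}
Let $x=(y,x')$ have stabilizer $T_L$, and suppose $\mu_T(x)\in\fz_L^\reg$. By \eqref{moment}, $\mu_{T_M}(x')$ has centralizer $L\cap M'$ in $M'$. The semisimple part of $\mu_{M'}(x')$ is conjugate to $\mu_{T_M}(x')$. So $\mu_{M'}(x')$ is $M'$-conjugate to $\mu_{T_M}(x')+e$ for a nilpotent $e\in\fl$, which is unique up to $L$.

It follows that $z+\mu_{M'}(x')$ is $M$-conjugate to $\mu_T(x)+e$, and in particular acts invertibly on $\fu_P$. Adding $n \in \fu_P$ therefore does not change its conjugacy class. Thus $\mu_G(x)$ is conjugate to $\mu_T(x)+e$, and this again determines $e$ up to $L$.

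Hence $X^\circ_{L,\OO}$ meets the chart in the subset of $E_M\times X(M')^\circ_{L\cap M',\OO}$ on which $\mu_T \in \fz_L^\reg$. This subset is dense, because $z$ ranges over $\fz_M$ and no root outside $M$ vanishes on $\fz_M$. Taking closures proves the claim for $C_{L,\OO}$, and the claim for $X_{L,\OO}$ follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stratification}]
By Lemma \ref{compatibility} with $L=M$, the set $X_{M,\OO}$ meets the chart of a standard $M$ in $E_M\times\OO$. By Proposition \ref{stabilizers}, the $X_{M,\OO}$ therefore partition $X$, and each is covered by open subsets which are $G\times W$-translates of sets of this form. This gives smoothness and the codimension. It also shows that $X^\circ_{M,\OO}$ is dense in $X_{M,\OO}$. Each set $E_M\times\OO$ lies in one leaf, so the assertion on leaves will follow from irreducibility.

To prove irreducibility, take $M$ standard and $x\in X^\circ_{M,\OO}$. The closed orbit in $\overline{xT}$ has stabilizer $T_L$ for some $L\supseteq M$, and $\mu_T(x)\in\fz_L$. As $\mu_T(x)\in\fz_M^\reg$, we get $L=M$. So $xT$ is itself closed. Now let $V$ be the $G$-saturation of $X^\circ_{M,\OO}\cap(E_M\times\OO)$. It is irreducible and $T$-stable. By \eqref{moment}, both $V$ and $X^\circ_{M,\OO}$ have image
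\begin{equation}\label{image}
\{(\Ad_g(z+e),z):g\in G,\ z\in\fz_M^\reg,\ e\in\OO\}
\end{equation}
in $X\sslash T$. Both consist of closed orbits, so they are equal.

We turn to closures. Since $T_{M_2}$ fixes $C_{M_2,\OO_2}$ pointwise, the condition $M_2\subseteq M_1$ is necessary. Assume it holds. By Proposition \ref{stabilizers} and Lemma \ref{compatibility} we may replace $G$ by $M_1'$, and so assume $M_1=G$. A fixed point lies in $C_{M_2,\OO_2}$ exactly when its image in $X\sslash T$ lies in the closure of the set \eqref{image} for $(M_2,\OO_2)$. If $P$ is a parabolic with Levi factor $M_2$, this closure is the image of the proper map
\[G\times^P(\fz_{M_2}+\overline{\OO_2}+\fu_P)\to\g\times\ft,\qquad[g,z+e+n]\mapsto(\Ad_g(z+e+n),z).\]
The part of the image with $z=0$ is $G\cdot(\overline{\OO_2}+\fu_P)=\overline{\Ind_{M_2}^G\OO_2}$.
\end{proof}

\section{The Torus Reduction of the Nilpotent Cone}\label{dual}
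Call a nilpotent orbit in a simple Lie algebra of rank $r$ \emph{large} if its dimension exceeds $2r$. By the formula for the dimension of the minimal orbit, the orbits which are not large are the zero orbit and the minimal orbits in types $A$ and $C$. The latter have dimension exactly $2r$. An orbit in a reductive Lie algebra is \emph{large} if it is large in every simple factor.

Let $K$ be a connected reductive group with $\check T\subseteq K\subseteq\check G$, and let $\OO \subseteq \fk$ be a nilpotent orbit. Let $Y_{K,\OO}\subseteq Y$ be the image of the set of points of $\OO\cap\check\ft^\perp$ whose $\check T$-orbit is closed and whose stabilizer is $Z(K)$. The purpose of this section is to show:

\begin{Theorem}\label{dualleaves}
The symplectic leaves of $Y$ are the sets $Y_{K,\OO}$ with $\OO$ large, and different labels give different leaves. The leaf $Y_{K,\OO}$ has dimension $\dim\OO-2\rk[K,K]$. Moreover, $Y_{K_1,\OO_1}\subseteq\overline{Y_{K_2,\OO_2}}$ if and only if $K_1\subseteq K_2$ and $\OO_1\subseteq\overline{\OO_2}$.
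\end{Theorem}

\subsection{Nilpotent Elements with Zero Diagonal}
In this subsection, $\fk$ is a simple Lie algebra of rank $r$ and $S$ is a maximal torus of its adjoint group. A point of $\fk$ is \emph{stable} if its $S$-orbit is closed and its stabilizer is finite. The projection $\fk\to\fs$ is the moment map for $S$ on each adjoint orbit. It is therefore submersive on that orbit at every point with finite stabilizer.

\begin{Proposition}\label{zerodiagonal}
Let $\OO\subseteq\fk$ be a nilpotent orbit. If $\OO$ is not large, then $\OO\cap\fs^\perp$ has no stable point. If $\OO$ is large, then $\overline\OO\cap\fs^\perp$ is irreducible of dimension $\dim\OO-r$, and its general point lies in $\OO$, is stable and has trivial stabilizer.
\end{Proposition}

We prove this after two lemmas. For a nilpotent orbit $\OO$ in a reductive Lie algebra, let $r(\OO)$ be the total rank of the simple factors in which $\OO$ is nonzero, and put
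\[c(\OO):=\tfrac12\dim\OO-r(\OO).\]
This is a nonnegative integer. For a simple Lie algebra it is positive exactly when $\OO$ is large.

\begin{Lemma}\label{monotone}
Let $\OO\subseteq\fk$ be a nonzero nilpotent orbit, $\fl$ a proper Levi subalgebra, and $\OO_L\subseteq\overline\OO$ a nilpotent orbit of $\fl$. Then $c(\OO_L)\leq c(\OO)$, with strict inequality if $\OO$ is large.
\end{Lemma}

\begin{proof}
The case $\OO_L=0$ is clear. Otherwise fix $e\in\OO_L$. We may shrink $\fl$ so that $e$ is nonzero in each of its simple factors, and we may assume that $\fl$ is standard. Choose standard Levi subalgebras $\fl=\fl_0\subset\dots\subset\fl_k=\fk$, each obtained from the previous one by adding a simple root adjacent to its diagram. Let $\OO_j$ be the orbit of $e$ in $\fl_j$, and let $\fu_j$ be the nilradical of the standard parabolic of $\fl_{j+1}$ with Levi factor $\fl_j$.

The element $e$ is nonzero in every simple factor of every $\fl_j$, so $r(\OO_{j+1})=r(\OO_j)+1$. Since $\fl_{j+1}=\fu_j^*\oplus\fl_j\oplus\fu_j$ as an $\fl_j$-module,
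\[c(\OO_{j+1})-c(\OO_j)=\operatorname{rank}(\ad e|_{\fu_j})-1.\]
The kernel of the action of $[\fl_j,\fl_j]$ on $\fu_j$ is a proper ideal, so it does not contain $e$. The difference is therefore nonnegative, and $c(\OO_L)\leq\dots\leq c(\OO_k)\leq c(\OO)$.

Suppose that equality holds throughout. Then $e$ has rank one on $\fu_{k-1}$. Let $V\subseteq\fu_{k-1}$ be the span of the root spaces in which the last added simple root has coefficient one. It is an irreducible module for $[\fl_{k-1},\fl_{k-1}]$. It is faithful, since that root is adjacent to every simple factor. So $e$ has rank one on $V$. By Cartan's theorem \cite{GQS}, an irreducible subalgebra of $\mathfrak{gl}(V)$ containing an operator of rank one is $\mathfrak{sl}(V)$, $\mathfrak{gl}(V)$, $\mathfrak{sp}(V)$ or $\mathfrak{csp}(V)$. Hence $\OO_{k-1}$ is a minimal orbit of type $A$ or $C$. Thus $c(\OO)=c(\OO_{k-1})=0$, and $\OO$ is not large.
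\end{proof}

\begin{Lemma}\label{dimension}
If $\OO\subseteq\fk$ is a nonzero nilpotent orbit, then $\dim(\OO\cap\fs^\perp)\leq\dim\OO-r$. If $\OO$ is large, the points of $\OO\cap\fs^\perp$ with infinite stabilizer form a set of dimension at most $\dim\OO-r-3$.
\end{Lemma}

\begin{proof}
We induct on $r$. At a point with finite stabilizer, $\OO\cap\fs^\perp$ is smooth of dimension $\dim\OO-r = 2c(\OO)+r$. Any other point lies in one of finitely many sets $\OO_L\cap\fs^\perp$, where $\OO_L\subseteq\OO$ is an orbit of a proper Levi subalgebra containing $\fs$. Applying the inductive hypothesis to each simple factor gives
\begin{equation}\label{levibound}
\dim(\OO_L\cap\fs^\perp)\leq\dim\OO_L-r(\OO_L)=2c(\OO_L)+r(\OO_L).
\end{equation}
Both claims now follow from Lemma \ref{monotone} and $r(\OO_L)\leq r-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zerodiagonal}]
The origin is not stable. Suppose that $\dim\OO=2r$ and that $x\in\OO\cap\fs^\perp$ is stable. Then $\OO\cap\fs^\perp$ has dimension $r$ at $x$, so the closed orbit $Sx$ is one of its irreducible components. It is therefore stable under scaling and contains $0$, a contradiction.

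Let $\OO$ be large. The normalization of $\overline\OO$ is a Cohen--Macaulay cone \cite{Hinich, Panyushev}. Let $F$ be the zero scheme in it of the $r$ components of the projection to $\fs$. Every component of $F$ has dimension at least $\dim\OO-r$. By Lemma \ref{dimension}, the points of $F$ which lie over $\overline\OO\setminus\OO$ or have infinite stabilizer form a set of dimension at most $\dim\OO-r-2$. At all other points $F$ is smooth of dimension $\dim\OO-r$. So $F$ is Cohen--Macaulay and regular in codimension one, hence normal. It is a cone, hence connected, and therefore irreducible. It follows that $\overline\OO\cap\fs^\perp$ is irreducible of dimension $\dim \OO - r$, with general point in $\OO$.

By the Hilbert--Mumford criterion, a point $x\in\OO\cap\fs^\perp$ which is not stable lies in one of the finitely many proper parabolic subalgebras $\fl\oplus\fu$ containing $\fs$. Its component $x_L\in\fl$ lies in $\OO_L\cap\fs^\perp$ for some nilpotent orbit $\OO_L\subseteq\overline\OO$. Lusztig's estimate \cite[Proposition 1.2(a)]{Lusztig}, transported by the exponential map, states that
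\[\dim\big(\OO\cap(x_L+\fu)\big)\leq\tfrac12(\dim\OO-\dim\OO_L).\]
Adding \eqref{levibound} and using Lemma \ref{monotone}, the set of such $x$ has dimension at most
\[\tfrac12\dim\OO+c(\OO_L)<\tfrac12\dim\OO+c(\OO)=\dim\OO-r.\]
Hence the general point is stable.

Finally let $\Gamma$ be the stabilizer of a general point $x$. Since $S$ is a torus, the finite group $\Gamma$ acts trivially on all of $\OO\cap\fs^\perp$. It also acts trivially on the normal space $T_x\OO/T_x(\OO\cap\fs^\perp)\cong\fs$. So it acts trivially on $T_x\OO$, hence on $\OO$, and hence on the span $\fk$ of $\OO$. Thus $\Gamma=1$.
\end{proof}

\subsection{Leaves of the Reduction}
\begin{proof}[Proof of Theorem \ref{dualleaves}]
A point of $Y$ is a closed orbit $\check Tx$ in $\check\N\cap\check\ft^\perp$. Let $K$ be the identity component of the centralizer of $\check T_x$. Then $x\in\fk$ and $\check T_x=Z(K)$. Every connected reductive subgroup containing $\check T$ is the connected centralizer of its center, by the theorem of Borel and de Siebenthal. So the sets $Y_{K,\OO}$ partition $Y$.

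The torus $\check T/Z(K)$ is the product of the adjoint tori of the simple factors of $\fk$. By Proposition \ref{zerodiagonal}, $Y_{K,\OO}$ is therefore nonempty exactly when $\OO$ is large. In that case it is open and dense in the irreducible closed subvariety $(\overline\OO\cap\check\ft^\perp)\sslash\check T$. It is the Hamiltonian reduction of an open subset of $\OO$ by a free action of $\check T/Z(K)$, so it is smooth and symplectic of the stated dimension.

As in \cite{SL}, these pieces are the leaves. Indeed, let $f$ be a $\check T$-invariant function on $\check\g$, and let $x \in \OO$ have stabilizer $Z(K)$. The gradient of $f$ at $x$ is fixed by $Z(K)$, so it lies in $\fk$. Hence the Hamiltonian vector field of $f$ agrees along $\OO$ with that of $f|_\OO$. So the Hamiltonian vector fields of $Y$ are tangent to $Y_{K,\OO}$ and span its tangent spaces.

Lastly, a closed orbit $\check Tx$ representing a point of $Y_{K_1,\OO_1}$ maps into $\overline{Y_{K_2,\OO_2}}$ if and only if $x\in\overline{\OO_2}$. If this holds, then $Z(K_2)\subseteq Z(K_1)$, so $K_1\subseteq K_2$, and then $\OO_1=K_1x\subseteq\overline{\OO_2}$. The converse is immediate.
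\end{proof}

\section{Proofs of Main Theorems}\label{proofs}
\subsection{Leaves for an Arbitrary Reductive Group}
Write $G=(\tilde G\times Z)/\Gamma$, with $\tilde G$ simply connected and semisimple, $Z$ a torus, and $\Gamma$ finite and central. Then $X=\tilde X/\Gamma$, where $\tilde X:=X(\tilde G)\times T^*Z$ and $\Gamma$ acts through the right action of the maximal torus. Pairs for $G$ correspond to pairs for $\tilde G$. We write $\tilde X_{M,\OO}$ for the product of a stratum of $X(\tilde G)$ with $T^*Z$, and we absorb the factor $T^*Z$ into $E_M$.

Let $\prod_iM_i$ be the derived group of the Levi subgroup of $\tilde G$ corresponding to $M$, written as a product of simple groups, and let $\OO=\prod_i\OO_i$. By Proposition \ref{stabilizers}, all points of $\tilde X_{M,\OO}$ have the same stabilizer in $\Gamma$, namely
\[\Gamma_M:=\ker\Big(\prod_iM_i\to M'\Big).\]
Let $\Gamma_i \subseteq Z(M_i)$ be the projection of $\Gamma_M$. Then $\Gamma_i=1$ if and only if $M_i$ maps isomorphically onto a direct factor of $M'$.

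Call $i$ \emph{removable} if $M_i\cong\SL_n$, the orbit $\OO_i$ is subregular, and $\Gamma_i=1$. A pair is admissible exactly when it has no removable index. Let $(M,\OO)^\flat$ be the pair obtained by deleting all removable factors. This does not change $\Gamma_M$, so $(M,\OO)^\flat$ is admissible. For an admissible pair, define $\LL_{M,\OO}\subseteq X$ as the image of the union of the strata $\tilde X_{L,\OO_L}$ with $(L,\OO_L)^\flat=(M,\OO)$.

\begin{proof}[Proof of Theorem \ref{main}]
Decompose each leaf of $\tilde X$ according to the stabilizer in $\Gamma$, and call the connected components \emph{pieces}. They are smooth and irreducible. They are also $\Gamma$-stable, since $\Gamma$ lies in a torus which preserves leaves and stabilizers. The differentials of $\Gamma$-invariant functions at $x$ span the $\Gamma_x$-invariant covectors. So the Hamiltonian vector fields of these functions span the tangent space to the piece through $x$. Hence the leaves of $X$ are the images of the pieces; compare \cite[Section 7]{BrownGordon}. By Proposition \ref{stratification}, each stratum lies in a single piece.

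Let $x\in\tilde X_{M,\OO}$. By Proposition \ref{stabilizers} we may assume that $M$ is standard and
\[x=(y,(x_i))\in E_M\times\prod_iX(M_i),\qquad x_i\in\OO_i.\]
Near $x$, the piece through $x$ is $E_M\times\prod_i\LL_i^{\Gamma_i}$, where $\LL_i$ is the leaf of $X(M_i)$ through $x_i$. We now apply Proposition \ref{rank}.
\begin{itemize}
\item If $\OO_i$ is not a subregular orbit of type $A$, then $\LL_i^{\Gamma_i}=\OO_i$.
\item If $\OO_i$ is subregular of type $A$ and $\Gamma_i\neq1$, then $\Gamma_i$ acts nontrivially through each normal weight $\pm\epsilon_j$. So $\LL_i^{\Gamma_i}$ agrees with $\OO_i$ near $x_i$.
\item If $i$ is removable, then $\LL_i^{\Gamma_i}$ is open in $X(M_i)$.
\end{itemize}
Near $x$, the piece is therefore
\[E_M\times\prod_{i\text{ removable}}X(M_i)\times\prod_{i\text{ not removable}}\OO_i.\]
By Lemma \ref{compatibility}, a dense open subset of this product lies in the stratum labeled $(M,\OO)^\flat$, and the two have the same dimension. So the piece containing $\tilde X_{M,\OO}$ contains the stratum labeled $(M,\OO)^\flat$ as a dense open subset.

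Distinct strata are disjoint, so no piece contains two admissible strata. Thus the leaves of $X$ are exactly the sets $\LL_{M,\OO}$. The codimension and the closure order now follow from Proposition \ref{stratification}, since $\tilde X\to X$ is finite and the strata are $\Gamma$-stable. The action of $W$ on the labels is inherited from its action on the strata.
\end{proof}

\subsection{The Singular Locus}
\begin{proof}[Proof of Theorem \ref{singular}]
The components of the singular locus correspond to the maximal admissible pairs other than $(T,0)$. Consider the pairs whose type and orbit are
\[(A_2,0),\quad(A_3,[2,2]),\quad(D_4,\text{subregular}),\quad(B_2,\text{subregular}),\quad(G_2,\text{subregular}).\]
They are admissible, of codimensions $10,10,10,6,6$ respectively.

Let $(M,\OO)\neq(T,0)$ be admissible. By Theorem \ref{main}, deleting all but one simple factor gives a larger admissible pair. So assume that $M'$ is simple; it is then not $\SL_2$. We may also replace $\OO$ by the largest admissible orbit. This is $0$ for $\SL_3$, it is $[n-2,2]$ for $\SL_n$ with $n\geq4$, and it is the subregular orbit outside type $A$.

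The orbit $[n-2,2]$ is induced from the orbit $[2,2]$ of a Levi subgroup of type $A_3$. Since induction preserves codimension, the subregular orbit is induced from that of $D_4$ in types $D$ and $E$, and from that of $B_2$ in types $B$, $C$ and $F$. Hence every admissible pair other than $(T,0)$ lies below a pair in the list.

A containment between two listed leaves forces a containment of their Levi subgroups. The two subgroups are then either equal or both simply laced. In both cases the leaves have the same dimension, so they coincide.
\end{proof}

\subsection{Duality}
\begin{proof}[Proof of Theorem \ref{duality}]
Let $\OO$ be a special nilpotent orbit in a simple Lie algebra. Its dual $d(\OO)$ is zero exactly when $\OO$ is regular. It is a minimal orbit of type $A$ exactly when $\OO$ is subregular of type $A$. It is never the minimal orbit of type $C_n$ with $n\geq2$, since that orbit is not special. As $G$ is simply connected, every simple factor of $M'$ is a simply connected direct factor. So, for a special orbit $\OO \subseteq \fm$, the datum $(M,\OO)$ is an admissible pair if and only if $d(\OO)$ is large. By Theorems \ref{main} and \ref{dualleaves},
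\[\LL_{M,\OO}\longmapsto Y_{\check M,d(\OO)}\]
is a bijection on special leaves.

Let $M_2\subseteq M_1$, let $\OO_i \subseteq \fm_i$ be special, and put $\check\OO_i=d(\OO_i)$. By \eqref{BV} we have $\Ind_{M_2}^{M_1}\OO_2=d(\check M_1\cdot\check\OO_2)$. Since $d$ reverses order and $d^2\geq\mathrm{id}$,
\[\OO_1\leq\Ind_{M_2}^{M_1}\OO_2\iff\check M_1\cdot\check\OO_2\leq\check\OO_1\iff\check\OO_2\subseteq\overline{\check\OO_1}.\]
Comparing the closure orders in Theorems \ref{main} and \ref{dualleaves} shows that the bijection reverses order. In type $A$ every orbit is special and every connected reductive subgroup containing $\check T$ is a Levi subgroup, which gives the last assertion.
\end{proof}

\begin{Remark}
The restriction to special leaves is necessary. For $G=\operatorname{Sp}_4$, the variety $X$ has four leaves, of dimensions $12,6,4,0$, while $Y$ has three, of dimensions $4,2,0$. The unmatched leaf of $X$ is the minimal nilpotent orbit.
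\end{Remark}

\subsection{Consequences of the Main Theorems}
Let $G$ be simply connected and semisimple. The description of the open leaf in the proof of Theorem \ref{main} gives:

\begin{Corollary}
The smooth locus of $X$ is the union of the strata $X_{M,\OO}$ for which every simple factor of $M'$ is of type $A$ and $\OO$ is subregular in every factor. The singular locus has codimension $6$ if $G$ is not simply laced. If $G$ is simply laced and not a product of copies of $\SL_2$, it has pure codimension $10$.
\end{Corollary}

For example, for $\SL_n$ the singular locus has $\binom n3+\binom n4$ irreducible components. For $\SL_3$ there are two leaves, in agreement with the identification of $X$ with the minimal orbit closure of $\mathfrak{so}_8$ in \cite{Jia}. We can also describe the singularity along each leaf:

\begin{Corollary}
Let $(M,\OO)$ be admissible, and let $\mathcal S\subseteq\fm'$ be the Slodowy slice at $e\in\OO$. Along $\LL_{M,\OO}$, the variety $X$ is analytically locally the product of the leaf with the germ of $\mu_{M'}^{-1}(\mathcal S)\subseteq X(M')$ at the $T_M$-fixed point over $e$.
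\end{Corollary}

\begin{proof}
Hamiltonian flows identify the germs of $X$ at all points of a leaf. By Proposition \ref{stabilizers} and \eqref{chart}, it is thus enough to treat the point $e \in \OO\subseteq X(M')$. Let $\mathfrak c$ be a complement in $\fm'$ to the centralizer of $e$. The action map $\exp(\mathfrak c)\times\mathcal S\to\fm'$ is a local isomorphism at $(1,e)$. Its base change along the equivariant map $\mu_{M'}$ is the required decomposition.
\end{proof}

\end{document}
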